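# Growth of entire anisotropic minimal graphs: the sharp exponent near area and a one-sided height gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Simon's sharp lower bound on the gradient growth of nonaffine entire minimal graphs persists under $C^2$-small perturbations of the area integrand. This answers two questions of Du and Yang. For arbitrary uniformly elliptic integrands, we prove a polynomial gradient estimate for entire solutions. We deduce that the one-sided bound $u\le C(1+|x|)^{1+\varepsilon}$ forces $u$ to be affine, where $\varepsilon>0$ depends only on the dimension and the ellipticity constant.

## 1. Introduction

Let $n\ge2$. Let $\Phi$ be positively one-homogeneous on $\mathbb R^{n+1}$ and smooth away from $0$; it need not be even. We call $\Phi$ *$\Lambda$-elliptic* if
$$\Lambda^{-1}\le\Phi(\nu)\le\Lambda,\qquad \Lambda^{-1}|\xi|^2\le D^2\Phi(\nu)[\xi,\xi]\le\Lambda|\xi|^2\qquad(|\nu|=1,\ \xi\perp\nu).$$
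Every uniformly elliptic integrand is $\Lambda$-elliptic for some $\Lambda$. Put $\varphi(p)=\Phi(-p,1)$. An *entire solution* is a smooth $u:\mathbb R^n\to\mathbb R$ with
$$\operatorname{div}D\varphi(Du)=0.\tag{1}$$
For $n\ge8$ let
$$\gamma_n=\frac{n-3}{2}-\sqrt{\Big(\frac{n-3}{2}\Big)^2-(n-2)}$$
be the smaller root of $\gamma(n-3-\gamma)=n-2$. Then $\gamma_8=2$, and $\gamma_n>1+\frac2{n-5}$.

### Previous results

Entire solutions are affine when $n\le3$ [J, S1]. This fails for suitable $\Phi$ when $n\ge4$ [MY2], and for area when $n\ge8$ [BDG].

* **The area integrand.** Ecker and Huisken [EH] proved flatness when $|Du|=o(|x|)$. Simon [S3] proved that nonaffine solutions satisfy $\sup_{B_R}|Du|\ge cR^\gamma$ for every $\gamma<\gamma_n$. He notes that $\gamma_n$ is best possible in general, because the examples of [BDG] have exactly this growth (see also [S2]). Bombieri and Giusti [BG] derived a polynomial gradient estimate for entire solutions from their Harnack inequality.
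* **Integrands near area.** Du and Yang [DY] proved flatness when $\|\Phi-1\|_{C^3(\mathbb S^n)}$ is small and $\sup_{B_R}|Du|=o(R^{\varepsilon_0})$, where $\varepsilon_0(n,\Phi)\to1$ as $\Phi$ tends to area. They asked whether $C^2$-closeness suffices, and whether $|Du|=o(|x|)$ suffices. For $n\le7$, Chen and Lan [CL] proved flatness under $C^2$-closeness alone.
* **General integrands.** Yang [Y] proved that nonaffine solutions satisfy $\sup_{B_R}|Du|\ge cR^{\alpha}$ for large $R$, with an unspecified $\alpha(n,\Phi)>0$. This resolved [MY1, Conjecture 3.3].

### New results

**Theorem A.** *Let $n\ge8$ and $0<\gamma<\gamma_n$. There is $\delta=\delta(n,\gamma)>0$ such that, if $\|\Phi-1\|_{C^2(\mathbb S^n)}\le\delta$, every nonaffine entire solution satisfies, for all large $R$,*
$$\sup_{B_R}|Du|\ge R^{\gamma},\qquad \min\Big\{\sup_{B_R}u,\ \sup_{B_R}(-u)\Big\}\ge R^{\frac n{n-\gamma}}.$$

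This replaces $C^3$ by $C^2$ in the theorem of Du and Yang. It also replaces their limiting exponent $1$ by Simon's sharp exponent $\gamma_n$. In particular, on a fixed $C^2$-neighbourhood of area, the condition $|Du|=O(|x|^{1+2/(n-5)})$ forces flatness. Together with [CL], this answers both questions of [DY] in every dimension.

The next two theorems assume no closeness to area.

**Theorem B.** *There are $C,\kappa>0$, depending only on $n$ and $\Lambda$, such that every entire solution with a $\Lambda$-elliptic integrand satisfies, for all $x\in\mathbb R^n$ and $R>0$,*
$$\sqrt{1+|Du(x)|^2}\le C\Big(1+\frac{\sup_{B_R(x)}u-u(x)}{R}\Big)^{\kappa}.$$

**Theorem C.** *There is $\alpha=\alpha(n,\Lambda)>0$ such that every nonaffine entire solution with a $\Lambda$-elliptic integrand satisfies, for all large $R$,*
$$\sup_{B_R}u\ge R^{1+\alpha}\qquad\text{and}\qquad\inf_{B_R}u\le-R^{1+\alpha}.$$

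Theorem C implies Yang's theorem by the mean value inequality, and strengthens it in two ways. Flatness now follows from a one-sided bound on $u$, with no hypothesis on $Du$. Also, the exponent depends on $\Phi$ only through $\Lambda$.

We do not claim the endpoint $\gamma=\gamma_n$, nor that the height exponents are sharp. The constants $\delta$ and $\alpha$ come from compactness arguments.

For general $\Phi$ we use neither a monotonicity formula nor a Neumann–Poincaré inequality. The substitute is Lemma 2: every long interval contains a unit band of values that $\log\sqrt{1+|Du|^2}$ takes only on a set of exponentially small area.

## 2. Notation and standard facts

Let $B_r(x)\subset\mathbb R^n$ and $\mathbf B_r(X)\subset\mathbb R^{n+1}$ denote closed balls, centred at $0$ if no centre is shown. Constants $c,C>0$ depend only on $n$ and $\Lambda$ unless stated otherwise.

For an entire solution $u$, let $E$ be its subgraph and $\Sigma$ its graph. We write $\nu$ for the upward normal, $A$ for the second fundamental form, $\mu$ for the area measure and $\nabla$ for the tangential gradient. We normalize $u(0)=0$ and set
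$$v=\sqrt{1+|Du|^2}=1/\nu_{n+1},\qquad w=\log v,\qquad W(r)=\max_{\Sigma\cap\mathbf B_r}w.$$
The function $W$ is nondecreasing and upper semicontinuous. Translations and dilations of $\Sigma$ preserve (1), and $-u$ solves (1) for a reflected $\Lambda$-elliptic integrand.

**The Jacobi equation.** Put $a=D^2\Phi(\nu)|_{T\Sigma}$, $\mathcal L=\operatorname{div}_\Sigma(a\nabla\,\cdot)$ and $Q=\operatorname{tr}(aA^2)\ge\Lambda^{-1}|A|^2$. Then $\mathcal L\nu_{n+1}+Q\nu_{n+1}=0$ (see [DY, §§2–3]). Equivalently,
$$\mathcal Lw=a(\nabla w,\nabla w)+Q.\tag{2}$$

**Area and Sobolev inequalities.** The field $Z=D\Phi(\nu)$, extended to be constant in $x_{n+1}$, is divergence free. It satisfies $|Z|\le\Lambda$ and $Z\cdot\xi\le\Phi(\xi)$, with equality for $\xi=\nu$. Thus $Z$ calibrates $\Sigma$, and
$$\mu(\mathbf B_r(X))\le Cr^n,\qquad \|f\|_{L^{n/(n-1)}(\mu)}\le C\int|\nabla f|\,d\mu\tag{3}$$
for all balls and all compactly supported Lipschitz $f$.

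The first bound follows by comparison with a sphere. For the second, take a smooth domain $U\Subset\Sigma$. By [Fe, 4.2.10], $\partial U$ bounds a current of mass at most $C\mathcal H^{n-1}(\partial U)^{n/(n-1)}$. The calibration bounds $\mu(U)$ by $\Lambda^2$ times this mass, and the coarea formula concludes.

**Minimizers.** Any sequence of $\Lambda$-elliptic integrands subconverges in $C^1(\mathbb S^n)$. The limit $\Psi$ is convex and is $C^{1,1}$ away from $0$. By a *minimizer* we mean a set $F\subset\mathbb R^{n+1}$ minimizing $P_\Psi(F)=\int_{\partial^*F}\Psi(\nu_F)$ under compact perturbations, for some such $\Psi$. Subgraphs of entire solutions are minimizers. The complement of a minimizer is a minimizer for $\Psi(-\,\cdot)$.

Write $\partial F=\operatorname{spt}|D\mathbf 1_F|$. The following facts are standard; their proofs use only convexity and the bounds $\Lambda^{-1}\le\Psi\le\Lambda$ on $\mathbb S^n$ (cf. [DM, §2]).

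* **(M1)** If $X\in\partial F$, then $|F\cap\mathbf B_r(X)|\ge cr^{n+1}$ and $|\mathbf B_r(X)\setminus F|\ge cr^{n+1}$.
* **(M2)** Any sequence of minimizers subconverges in $L^1_{\rm loc}$ to a minimizer for the limit integrand. The boundaries converge locally in the Hausdorff sense.

We also use Figalli's regularity theorem [Fi, Theorem 2.1], whose constants require only $C^{1,1}$ and ellipticity bounds on the integrand.

* **(R)** There are $\epsilon_0,\sigma\in(0,1)$, depending only on $n,\Lambda$, with the following property. Suppose $X\in\Sigma$, $H$ is a half-space with $X\in\partial H$, and $|(E\triangle H)\cap\mathbf B_r(X)|<\epsilon_0r^{n+1}$. Then, in $\mathbf B_{\sigma r}(X)$, $\Sigma$ coincides with the graph of a function $f$ over a disc in $\partial H$, with $\|Df\|_\infty+r^\sigma[Df]_{C^{0,\sigma}}\le C$.

Figalli's hypothesis is small excess, which follows from ours as usual. Take $X=0$ and $r=1$, and let $e$ be the outer normal of $H$. By (M1), $\Sigma\cap\mathbf B_{1/2}$ lies in a thin slab separating the two phases. Comparison with $H$ in a suitable ball, together with the divergence theorem, gives
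$$\frac1{2\Lambda}\int_{\mathbf B_{1/2}}|\nu-e|^2d\mu\le\int_{\mathbf B_{1/2}}\big(\Phi(\nu)-D\Phi(e)\cdot\nu\big)d\mu\le C\epsilon_0.$$

**Nonflat limits.** Call a set $F$ *nonflat* if
$$|(F\triangle H)\cap\mathbf B_r|\ge\epsilon_0r^{n+1}\quad\text{for every half-space $H$ with }0\in\partial H\tag{4}$$
and every $r>0$. This property is preserved by dilations and by $L^1_{\rm loc}$ limits.

If the subgraph of $u$ violates (4) at arbitrarily large radii, then (R) shows that $\nu$ is constant. So for nonaffine $u$, (4) holds for all $r\ge R_0(u)$. This gives:

* **(N)** If $u_k$ are nonaffine entire solutions with $\Lambda$-elliptic integrands and $R_k\ge kR_0(u_k)$, then their subgraphs, dilated by $1/R_k$, subconverge to a nonflat minimizer.

## 3. The polynomial gradient estimate

The first lemma is a Moser iteration. As in [BG], it matters that the constant in (b) is independent of $p$.

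**Lemma 1.** *Let $X\in\Sigma$, and let all balls be centred at $X$. Suppose $z$ is smooth on $\Sigma\cap\mathbf B_{2r}$ and*
$$\mathcal Lz=a(\nabla z,\nabla z)+V,\qquad V\ge0.$$
*There are constants $c,C,C_*,\ell>0$, depending only on $n,\Lambda$, such that:*

(a) $\displaystyle\int_{\mathbf B_r}(|\nabla z|^2+V)\,d\mu\le Cr^{n-2}$.

(b) *For every piecewise linear $1$-Lipschitz $h:\mathbb R\to\mathbb R$ and every $0<p\le1$,*
$$\Big(r^{-n}\int_{\mathbf B_r}e^{h(z)}d\mu\Big)^p\le C_*\,r^{-n}\int_{\mathbf B_{2r}}e^{ph(z)}d\mu.$$

(c) $\mu(\mathbf B_{2r}\cap\{z\ge z(X)-\ell\})\ge cr^n$.

*Proof.* Scale so that $r=1$. Put $\chi=n/(n-1)$ and $g=e^{h(z)}$. Call $q>0$ *admissible* if $qh'\ge-1/\chi$, that is, $1+qh'\ge1/n$.

Testing the equation with $g^q\eta^2$, where $\eta\ge0$ is a cutoff, gives
$$\int g^q\eta^2\big[(1+qh'(z))\,a(\nabla z,\nabla z)+V\big]=-2\int g^q\eta\,a(\nabla z,\nabla\eta).$$
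For admissible $q$, Young's inequality yields
$$\int g^q\eta^2(|\nabla z|^2+V)\le C\int g^q|\nabla\eta|^2.\tag{5}$$
Taking $h=0$ proves (a).

Since $|\nabla g^q|\le qg^q|\nabla z|$, the Sobolev inequality, Cauchy–Schwarz and (5) give
$$\|g^q\eta^2\|_{L^\chi}\le C(1+q)\Big(\int g^q\eta^2\Big)^{1/2}\Big(\int g^q|\nabla\eta|^2\Big)^{1/2}.$$
Set $q_j=p\chi^j\le 2^j$, $r_j=1+2^{-j}$ and $I_j=\big(\int_{\mathbf B_{r_j}}g^{q_j}\big)^{\chi^{-j}}$. If $q_j$ is admissible, then $I_{j+1}\le(C4^j)^{\chi^{-j}}I_j$. The product of these factors converges. Hence
$$I_k\le CI_0\quad\text{whenever }q_0,\dots,q_{k-1}\text{ are admissible}.\tag{6}$$

If $p=\chi^{-k}$, then $q_j\le1/\chi$ for $j<k$ and $q_k=1$, so (6) gives (b). For general $p$, choose $p'=\chi^{-k}$ with $p'\le p<\chi p'$. Raise the inequality for $p'$ to the power $p/p'\in[1,2)$, and apply Hölder's inequality and (3).

For (c), take $p=1$ and $h(s)=\min\{s-z(X),0\}$. Every $q$ is then admissible. Letting $k\to\infty$ in (6) gives
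$$1=g(X)\le C\int_{\mathbf B_2}g\,d\mu\le C\mu(\mathbf B_2\cap\{z\ge z(X)-\ell\})+Ce^{-\ell}.$$
Choose $\ell$ so that the last term is at most $1/2$. ∎

By (2), Lemma 1 applies to $z=w$ in every ball.

**Lemma 2.** *For every $r>0$ and every bounded interval $J$ of positive length, there is $t\in J$ with*
$$\mu(\mathbf B_r\cap\{|w-t|\le1\})\le Ce^{-c|J|}\,r^n.$$

*Proof.* Scale so that $r=1$. Choose $C_1=C_1(n,\Lambda)\ge2eC_*\mu(\mathbf B_2)$. If $|J|<C_1$, the claim follows from (3). Otherwise put $p=C_1/|J|\le1$. By Fubini's theorem,
$$\frac1{|J|}\int_J\int_{\mathbf B_2}e^{-p|w-t|}\,d\mu\,dt\le\frac{2\mu(\mathbf B_2)}{p|J|}\le\frac1{eC_*}.$$
Choose $t\in J$ for which the inner integral is at most $1/(eC_*)$. Lemma 1(b), with $h(s)=-|s-t|$, gives
$$\int_{\mathbf B_1}e^{-|w-t|}\,d\mu\le e^{-1/p}=e^{-|J|/C_1}.$$
The integrand is at least $e^{-1}$ on $\{|w-t|\le1\}$, so the claim follows. ∎

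**Proof of Theorem B.** Translate and scale so that $x=0$, $u(0)=0$ and $R=1$. Put $T=1+\sup_{B_1}u$ and $w_0=w(0)$. We may assume $w_0\ge3(\ell+1)$. The graph over $U=B_1\cap\{u>-1\}$ lies in $\mathbf B_{2T}$.

By Lemma 2, there is $t\in[w_0/3,2w_0/3]$ with
$$\mu(\mathbf B_{2T}\cap\{|w-t|\le1\})\le CT^ne^{-cw_0}.\tag{7}$$
Let $f=\min\{(w-t)_+,1\}$, regarded also as a function on $\mathbb R^n$. Since $t+1\le w_0-\ell$, Lemma 1(c) gives $\int_{\mathbf B_{1/2}}f\,d\mu\ge c$.

We use a test function of the type used in the classical interior gradient estimate [GT, §16.2]. Let $0\le\zeta\le1$ be a cutoff supported in $B_1$ and equal to $1$ on $B_{1/2}$. Test (1) with $\zeta f\min\{(u+1)_+,2\}$. Since $|D\varphi|\le\Lambda$,
$$\int_{\{|u|<1\}}\zeta f\,D\varphi(Du)\cdot Du\,dx\le C\int_U(f+|Df|)\,dx.$$
Euler's identity gives $D\varphi(Du)\cdot Du\ge\Lambda^{-1}v-\Lambda$. Also $d\mu=v\,dx$ and $|Df|\le v|\nabla f|$. Therefore
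$$c\le\int_{\mathbf B_{1/2}}f\,d\mu\le C\int_{\mathbf B_{2T}}fe^{-w}\,d\mu+C\int_{\mathbf B_{2T}}|\nabla f|\,d\mu.$$

The first integral on the right is at most $CT^ne^{-w_0/3}$. By Cauchy–Schwarz, Lemma 1(a) and (7), the second is at most $C(T^{n-2})^{1/2}(T^ne^{-cw_0})^{1/2}$. Thus $e^{c'w_0}\le CT^n$ for some $c'(n,\Lambda)>0$. This is the theorem, with $\kappa=n/c'$. ∎

## 4. The height gap

We need a gradient gap in ambient balls, with an exponent depending only on $n$ and $\Lambda$. We follow the strategy of [Y]: slow growth produces a hyperplane in a limit, and that hyperplane forces flatness. Our integrands vary and their limit is only $C^{1,1}$, so we prove both steps by arguments suited to that setting. The first uses a Hopf barrier, in the spirit of [SW].

**Lemma 3.** *If the boundary of a minimizer $F$ contains a hyperplane $\Pi$, then near each point of $\Pi$ the set $F$ coincides with a half-space bounded by $\Pi$.*

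*Proof.* Use coordinates $(y,s)$ with $\Pi=\{s=0\}$. Put $H^\pm=\{\pm s>0\}$ and $F^\pm=F\cap H^\pm$.

*Step 1: splitting.* By (M1), $F$ does not have density $1$ at any point of $\Pi$. So $\partial^*F^+$ and $\partial^*F^-$ are disjoint, and $P_\Psi(F)=P_\Psi(F^+)+P_\Psi(F^-)$ as measures. If $G$ is a compact perturbation of $F^-$, then in a large ball
$$P_\Psi(F^-)+P_\Psi(F^+)=P_\Psi(F)\le P_\Psi(G\cup F^+)\le P_\Psi(G)+P_\Psi(F^+).$$
Hence $F^-$ is a minimizer. In the same way, $F^+$ and $H^\pm\setminus F$ are minimizers.

By the BV trace theorem, there is a point of $\Pi$, say $0$, at which $F$ has density $0$ or $1$ relative to each of $H^\pm$. By (M1), these two densities differ. After a reflection, $F^-$ and $H^+\setminus F$ have density zero at $0$. By (M1) again, both miss some ball $\mathbf B_{3\rho}$.

It suffices to show that both sets miss a neighbourhood of every point of $\Pi$. By symmetry we treat only $F^-$, which we identify with its set of points of density one.

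*Step 2: a barrier.* Let $m=3n\Lambda^2$ and $L>3\rho$, and put
$$b(y)=\epsilon\big(L^{-m}-\max\{|y|,\rho\}^{-m}\big).$$
Choose $\epsilon>0$, independently of $L$, so that $|b|\le\rho$ and $|Db|\le1$. For a smooth $\Lambda$-elliptic $\Phi$, the matrix $D^2\varphi(Db)$ has eigenvalues in $[1/(3\Lambda),\Lambda]$. So for $|y|>\rho$,
$$\operatorname{div}D\Phi(-Db,1)=-\varphi_{ij}(Db)\,b_{ij}\ge\epsilon m|y|^{-m-2}\Big(\frac{m+2}{3\Lambda}-n\Lambda\Big)>0.$$
This lower bound passes to distributional limits. It therefore holds for the field $Z=D\Psi(-Db,1)$, which is locally Lipschitz on $\{|y|>\rho\}$.

The set $O=F^-\cap\{s>b(y)\}$ is bounded and lies in $\{2\rho<|y|<L\}$. Let $\Gamma$ be the graph of $b$, with upward normal $\nu_\Gamma$. For all but countably many $L$ we have $\mathcal H^n(\Gamma\cap\partial^*F^-)=0$. For such $L$, the divergence theorem gives
$$\int_O\operatorname{div}Z\le\int_{\partial^*F^-\cap\{s>b\}}\Psi(\nu_{F^-})-\int_{F^-\cap\Gamma}\Psi(\nu_\Gamma).$$
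The right side is nonpositive, by comparison of $F^-$ with $F^-\setminus O$. Hence $|O|=0$. Since $b<0$ on $\{|y|<L\}$ and $L$ can be arbitrarily large, the lemma follows. ∎

**Proposition 4.** *There is $\alpha_0(n,\Lambda)>0$ such that every nonaffine entire solution satisfies $W(R)\ge\alpha_0\log R$ for all large $R$.*

*Proof.* It suffices to find an integer $k=k(n,\Lambda)\ge2$ such that every nonaffine solution satisfies $W(kR)\ge W(R)+1/k$ for all large $R$. Iteration then gives the claim for any $\alpha_0<1/(k\log k)$.

Suppose there is no such $k$. After rescaling, (N) gives a sequence of entire graphs $\Sigma_k\ni0$ with
$$W_k(k)\le W_k(1)+1/k,$$
whose subgraphs converge to a nonflat minimizer $F$.

*Step 1: a piece of definite area with vanishing curvature.* On $\Sigma_k\cap\mathbf B_k$ define
$$z_k=-\log\big(W_k(k)-w_k+1/k\big).$$
By (2), $z_k$ satisfies the equation of Lemma 1 with
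$$V_k=e^{z_k}\big(a_k(\nabla w_k,\nabla w_k)+Q_k\big)\ge\Lambda^{-1}e^{z_k}|A_k|^2.$$
Moreover, $z_k\ge\log(k/2)$ at some point of $\Sigma_k\cap\mathbf B_1$. Put
$$f_k=\min\Big\{1,\Big(\frac{3z_k}{\log k}-1\Big)_+\Big\}.$$
For fixed $r$ and large $k$, parts (c) and (a) of Lemma 1 give
$$\int_{\mathbf B_2}f_k\,d\mu_k\ge c,\qquad\int_{\mathbf B_r}|\nabla f_k|^2d\mu_k\le\frac{Cr^{n-2}}{(\log k)^2},\qquad\int_{\mathbf B_r}f_k|A_k|^2d\mu_k\le\frac{Cr^{n-2}}{k^{1/3}}.\tag{8}$$

*Step 2: a hyperplane in the limit.* Push $f_k\mu_k$ forward by $X\mapsto(X,\nu_k(X))$. By (3) and (8), these measures subconverge to a nonzero Radon measure $\lambda$ on $\mathbb R^{n+1}\times\mathbb S^n$. By (M2), its support lies in $\partial F\times\mathbb S^n$.

For compactly supported Lipschitz $g$, the tangential divergence theorem gives
$$\Big|\int\nabla g\,d\mu_k\Big|\le\sqrt n\int|g||A_k|\,d\mu_k.$$
Apply this to $g=f_k\,\Xi(X,\nu_k)$, where $\Xi\in C_c^1(\mathbb R^{n+1}\times\mathbb S^n)$. Writing $\pi_\nu$ for the projection onto $\nu^\perp$, we have
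$$\nabla g=f_k\,\pi_{\nu_k}D_X\Xi+O(|\nabla f_k|+f_k|A_k|).$$
By (8), passing to the limit gives $\int\pi_\nu D_X\Xi\,d\lambda=0$ for every such $\Xi$. Consequently, for every $e\in\mathbb R^{n+1}$,
$$\frac d{ds}\int\Xi(X+s\pi_\nu e,\nu)\,d\lambda=0.$$
So $\lambda$ is invariant under all the maps $(X,\nu)\mapsto(X+\pi_\nu e,\nu)$. Taking $(X_0,\nu_0)\in\operatorname{spt}\lambda$, we obtain $X_0+\nu_0^\perp\subset\partial F$.

By (M2), the sets $j^{-1}F$ subconverge to a nonflat minimizer whose boundary contains $\nu_0^\perp$. By Lemma 3, that minimizer is a half-space near $0$. This contradicts (4). ∎

**Proof of Theorem C.** For large $R$, Proposition 4 gives a point $(x,u(x))\in\mathbf B_R$ with $v(x)\ge R^{\alpha_0}$. Since $u(x)\ge-R$ and $B_R(x)\subset B_{2R}$, Theorem B yields
$$R^{\alpha_0}\le C\Big(2+R^{-1}\sup_{B_{2R}}u\Big)^\kappa.$$
Thus $\sup_{B_R}u\ge cR^{1+\alpha_0/\kappa}$ for large $R$, and the same holds for $-u$. Taking $\alpha=\alpha_0/(2\kappa)$ absorbs both the constant and the normalization of $u(0)$. ∎

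## 5. The sharp exponent near area

Integrands sufficiently $C^2$-close to area are $2$-elliptic, so we now take $\Lambda=2$. We use two known results about a nonempty area-minimizing boundary $M$ in Euclidean space.

* **(A1)** The singular set is closed and has codimension at least $7$ in $M$. The regular part $\operatorname{reg}M$ is connected; this follows from the indecomposability theorem [BG, Theorem 1].
* **(A2)** Suppose $M\subset\mathbb R^n$ is a cone and not a hyperplane. Let $S'$ be the regular part of $M\cap\mathbb S^{n-1}$. Then
$$\inf_{0\ne\xi\in C_c^\infty(S')}\frac{\int_{S'}\big(|\nabla\xi|^2-|A_{S'}|^2\xi^2\big)}{\int_{S'}\xi^2}\le-(n-2).$$
This is J. Simons' eigenvalue estimate in the singular setting [Z, Theorem 0.1].

### 5.1 Jacobi fields

**Lemma 5.** *Let $\Phi_k\to1$ in $C^2(\mathbb S^n)$. Let $\Sigma_k\ni0$ be entire $\Phi_k$-minimal graphs whose subgraphs converge to $F$, and put $M=\partial F$. Along a subsequence:*

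(a) *The functions $\psi_k=e^{W_k(1)-w_k}$ converge locally uniformly on $\operatorname{reg}M$, in graphical charts, to a positive solution of $\Delta_M\psi+|A_M|^2\psi=0$.*

(b) *For each $\tau>0$ there is $N$ such that $\mu_k(\mathbf B_4\cap\{w_k<W_k(1)-N\})\le\tau$ for all large $k$.*

*Proof.* By (M2), $M$ is area-minimizing. By (R), near any point of $\operatorname{reg}M$ the surfaces $\Sigma_k$ are graphs of functions $f_k$ over a fixed disc. The $f_k$ converge in $C^1$ to the function $f$ representing $M$.

In these rotated coordinates, $\psi_k\sqrt{1+|Df_k|^2}$ is a linear combination of $1,\partial_1f_k,\dots,\partial_nf_k$. It is therefore a positive solution of
$$\operatorname{div}\big(D^2\tilde\varphi_k(Df_k)\,D\,\cdot\,\big)=0,\tag{9}$$
where $\tilde\varphi_k$ is the nonparametric integrand in these coordinates. Because $\Phi_k\to1$ in $C^2$, the coefficients of (9) converge uniformly to those of the minimal surface equation linearized at $f$. In particular, the Harnack, Hölder and energy estimates for (9) hold uniformly in $k$ [GT, Chapter 8].

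Fix $\tau>0$. By (A1) and (3), we can cover $\operatorname{sing}M\cap\mathbf B_4$ by finitely many open balls whose union $U_\tau$ satisfies $\mu_k(U_\tau)\le\tau$ for all $k$. The sets $\Sigma_k\cap\mathbf B_4\setminus U_\tau$ accumulate only on $M\cap\mathbf B_4\setminus U_\tau$, which is a compact subset of $\operatorname{reg}M$.

Lemma 1(c), applied at a point of $\Sigma_k\cap\mathbf B_1$ where $w_k=W_k(1)$, gives
$$\mu_k(\mathbf B_2\cap\{\psi_k\le e^\ell\})\ge c.$$
Taking $\tau<c$, we find points with $\psi_k\le e^\ell$ that subconverge to a regular point of $M$. On the other hand, $\psi_k\ge1$ on $\Sigma_k\cap\mathbf B_1$.

Since $\operatorname{reg}M$ is connected, Harnack chains bound $\psi_k$ above and below near every compact subset of $\operatorname{reg}M$. Passing to the limit in (9) proves (a). For any $\tau$, the resulting upper bound for $\psi_k$ on $\Sigma_k\cap\mathbf B_4\setminus U_\tau$ proves (b). ∎

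The next lemma is the known decay mechanism for positive Jacobi fields on cones (cf. [S3, W]). We include a proof for cylinders.

**Lemma 6.** *Let $M=M'\times\mathbb R$, where $M'\subset\mathbb R^n$ is an area-minimizing boundary that is a cone and not a hyperplane. If $0<\gamma'<\gamma_n$, then no positive Jacobi field $\psi$ on $\operatorname{reg}M$ satisfies $\psi(X)\ge|X|^{-\gamma'}$ for all $|X|\ge1$.*

*Proof.* Fix $\beta\in(\gamma',\gamma_n)$. Then $2\beta<n-3$ and $\beta(n-3-\beta)<n-2$. Let $S'$ be the regular part of the link of $M'$. By (A2), there is $\xi\in C_c^\infty(S')$ with
$$\int\xi^2=1,\qquad\int\big(|\nabla\xi|^2-|A_{S'}|^2\xi^2\big)<-\beta(n-3-\beta).$$

The regular part $S$ of the link of $M$ consists of the points $(\omega\sin\theta,\cos\theta)$ with $\omega\in S'$ and $0<\theta<\pi$. Its metric is $d\theta^2+\sin^2\theta\,g_{S'}$, and $|A_S|^2=|A_{S'}|^2/\sin^2\theta$. For $y=\sin^{-\beta}\theta$, integration by parts gives
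$$\int_0^\pi y'^2\sin^{n-2}\theta\,d\theta=\int_0^\pi\Big(\frac{\beta(n-3-\beta)}{\sin^2\theta}-\beta(n-2-\beta)\Big)y^2\sin^{n-2}\theta\,d\theta.$$
The integrals converge and the boundary terms vanish because $2\beta<n-3$.

It follows that the Rayleigh quotient of $\xi y$ for $-\Delta_S-|A_S|^2$ is strictly less than $-\beta(n-2-\beta)$. Cutting off $y$ within distance $\epsilon$ of the poles changes the quotient by $O(\epsilon^{n-3-2\beta})$. Hence some smooth domain $\Omega\Subset S$ has first Dirichlet eigenvalue less than $-\beta(n-2-\beta)$. Let $\xi_1\ge0$ be a corresponding eigenfunction.

Suppose $\psi$ exists, and put $G(r)=\int_\Omega\psi(r\omega)\xi_1(\omega)\,d\omega$. The Jacobi equation reads
$$\psi_{rr}+\frac{n-1}r\psi_r+\frac1{r^2}(\Delta_S+|A_S|^2)\psi=0.$$
Multiply by $\xi_1$ and integrate over $\Omega$. Since $\psi>0$ and the outward derivative of $\xi_1$ is nonpositive, Green's formula gives
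$$G''+\frac{n-1}rG'+\frac{\beta(n-2-\beta)}{r^2}G\le0.$$
Equivalently, $\big(r^{n-1-2\beta}(r^\beta G)'\big)'\le0$. As $n-1-2\beta>2$, integrating twice shows that $r^\beta G$ is bounded above on $[1,\infty)$. This contradicts $G(r)\ge r^{-\gamma'}\int_\Omega\xi_1$. ∎

### 5.2 Growth of the slope

**Proposition 7.** *Let $n\ge8$ and $0<\gamma<\gamma_n$. If $\|\Phi-1\|_{C^2(\mathbb S^n)}$ is small enough, depending on $n$ and $\gamma$, then every nonaffine entire solution satisfies $W(R)\ge\gamma\log R-C_u$ for all large $R$, with $C_u$ independent of $R$.*

*Proof.* We claim that there is an integer $k\ge2$ with the following property. If $\|\Phi-1\|_{C^2}\le1/k$ and $u$ is nonaffine, then for every large $R$ there is $K\in[2,k]$ with
$$W(KR)\ge W(R)+\gamma\log K.$$
Iterating this from a large radius $R_1$, and using that $W$ is nondecreasing, gives $W(R)\ge\gamma\log(R/(kR_1))$ for $R\ge R_1$. So the claim implies the proposition.

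Suppose the claim is false. For each $k$ there is then a nonaffine solution for which it fails at arbitrarily large radii. Rescale from such a radius, chosen large enough to apply (N) and Proposition 4. We obtain entire $\Phi_k$-minimal graphs through $0$, with $\Phi_k\to1$ in $C^2$, such that
$$W_k(1)\to\infty,\qquad W_k(K)\le W_k(1)+\gamma\log K\quad(2\le K\le k).\tag{10}$$
Along a subsequence, their subgraphs $E_k$ converge to a nonflat area minimizer $F$. This limit need not be a cone, so we rescale once more.

Fix $\gamma'\in(\gamma,\gamma_n)$ and put $m=\gamma'/(\gamma'-\gamma)$. For integers $2\le j\le k$, let $s=s_{k,j}$ maximize $W_k(s)-\gamma'\log s$ over $[j,k]$. By monotonicity of $W_k$ and (10),
$$W_k(1)-\gamma'\log j\le W_k(s)-\gamma'\log s\le W_k(1)-(\gamma'-\gamma)\log s.$$
Thus $j\le s_{k,j}\le j^m$, uniformly in $k$.

For each $j$, choose $k=k(j)\ge j^{m+1}$ so large that $|(E_k\triangle F)\cap\mathbf B_{j^{m+1}}|\le1/j$. Put $s_j=s_{k(j),j}$ and $\tilde E_j=s_j^{-1}E_{k(j)}$. Then
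$$|(\tilde E_j\triangle s_j^{-1}F)\cap\mathbf B_j|\le1/j,\qquad s_j\to\infty.$$
By the monotonicity formula for the area minimizer $F$, a subsequence of $\tilde E_j$ converges to a tangent cone $F_\infty$ of $F$ at infinity. This cone is nonflat.

Since $js_j\le k(j)$, the choice of $s_j$ and (10) show that the rescaled graphs satisfy
$$\tilde W_j(1)\to\infty,\qquad\tilde W_j(K)\le\tilde W_j(1)+\gamma'\log K\quad(1\le K\le j).\tag{11}$$
Apply Lemma 5(a) to these graphs. It gives a positive Jacobi field $\psi=\lim\psi_j$ on $\operatorname{reg}\partial F_\infty$. By (11), $\psi(X)\ge|X|^{-\gamma'}$ for $|X|\ge1$.

The vertical components of the normals equal $e^{-\tilde W_j(1)}\psi_j$, and they tend to zero on the regular part. Hence $\partial_{n+1}\mathbf 1_{F_\infty}=0$. So $\partial F_\infty=M'\times\mathbb R$, where $M'\subset\mathbb R^n$ is an area-minimizing cone. By (4), $M'$ is not a hyperplane. This contradicts Lemma 6. ∎

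### 5.3 Conclusion

For the explicit height exponent we need a weak Harnack inequality.

**Lemma 8.** *There is $\delta_0(n)>0$ such that, if $\|\Phi-1\|_{C^2(\mathbb S^n)}\le\delta_0$, every entire solution satisfies*
$$\int_{\mathbf B_r}e^{-w}\,d\mu\le Cr^ne^{-W(r)}\qquad\text{for all }r>0.$$

*Proof.* Scale so that $r=1$, and put $\tau=1/(2eC_*)$. Arguing by contradiction with (M2) and Lemma 5(b), we find $\delta_0(n)$ and $N(n)$ such that
$$\mu(\mathbf B_4\cap\{w<t_0\})\le\tau,\qquad\text{where }t_0=W(1)-N.$$
Choose $C_2=C_2(n)\ge1$ with $e^{-C_2}\mu(\mathbf B_4)\le\tau$. For $s\ge C_2$, take $p=C_2/s$ and $h(w)=-(w-t_0+s)_+$. Then $\int_{\mathbf B_4}e^{ph(w)}d\mu\le2\tau$, so Lemma 1(b) gives
$$\mu(\mathbf B_2\cap\{w\le t_0-s\})\le2^ne^{-s/C_2}.$$
Consequently $\int_{\mathbf B_2}e^{(t_0-w)/(2C_2)}d\mu\le C$. Applying Lemma 1(b) again, with $h(w)=t_0-w$ and $p=1/(2C_2)$, gives $\int_{\mathbf B_1}e^{t_0-w}d\mu\le C$. ∎

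**Proof of Theorem A.** Put $\gamma_*=(\gamma+\gamma_n)/2$. Choose $\delta\le\delta_0$ so that Proposition 7 holds with exponent $\gamma_*$. In this proof, constants may depend on $u$. For large $R$,
$$\sup_{B_R}v\ge e^{W(R)}\ge cR^{\gamma_*},$$
which gives the gradient bound.

For the height bound, put $T=R+\sup_{B_R}u$. By (M1), $|E\cap\mathbf B_R|\ge cR^{n+1}$, and hence $|B_R\cap\{u>-R\}|\ge cR^n$. The graph over this set lies in $\mathbf B_{2T}$. Since $dx=e^{-w}d\mu$, Lemma 8 and Proposition 7 give
$$cR^n\le\int_{\mathbf B_{2T}}e^{-w}\,d\mu\le CT^{n-\gamma_*}.$$
Thus $\sup_{B_R}u\ge cR^{n/(n-\gamma_*)}$ for large $R$, and likewise for $-u$. Since $\gamma_*>\gamma$, the constants and the normalization of $u(0)$ are absorbed for large $R$. ∎
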